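\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sg}{\operatorname{sg}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Non-planar summands of planar contact $3$-manifolds]{A tight planar
contact $3$-manifold\\with a non-planar prime summand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Orbegozo Rodriguez and E.~Stenhede have shown that the support genus of a
contact connected sum is at most the larger of the support genera of its
summands. We show that it can be smaller, even when both summands are tight:
the Poincar\'e homology sphere, which is not planar, is a prime summand of a
tight planar contact $3$-manifold.
\end{abstract}

\maketitle

\section{Introduction}
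Contact $3$-manifolds will be closed and connected, and their contact
structures positive and cooriented. According to E.~Giroux~\cite{giro02},
every contact structure $\xi$ is supported by an open book. The least genus
of a page of such an open book is the {\bf support genus} $\sg(\xi)$ of
J.~Etnyre and B.~Ozbagci~\cite{etoz08}, and $\xi$ is called {\bf planar} if
$\sg(\xi)=0$. Etnyre~\cite{etny04} proved that overtwisted contact structures
are planar. He also found the first non-planar ones, among them the tight
contact structure on the Poincar\'e homology sphere; for further obstructions
see \cite{oss05} and~\cite{ggp20}. Concerning connected sums, M.~Orbegozo
Rodriguez and E.~Stenhede~\cite{orst26} have recently shown that
\begin{equation}
\label{eqn:max}
\sg(\xi_0\#\xi_1)\leq\max\{\sg(\xi_0),\sg(\xi_1)\}.
\end{equation}
An overtwisted summand makes the left-hand side zero, so the remaining
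question is whether equality holds for tight summands. By the work of
V.~Colin~\cite{coli97} and of F.~Ding and H.~Geiges~\cite{dige07}, a tight
contact $3$-manifold has a unique decomposition into prime summands. One is
therefore asking whether its support genus is the maximum of those of its
prime summands and, in particular, whether the prime summands of a tight
planar manifold are planar. We know of no earlier result that decides this.

This note gives a negative answer. Every star-shaped plumbing of spheres with
weights at most $-2$ carries a Stein structure whose boundary becomes planar
after a connected sum with a suitable tight contact manifold. This applies to
the Poincar\'e sphere, and to manifolds having a Stein filling with
$b_2^+>0$. As a consequence, the unique decomposition theorem has no
analogue within the class of tight planar manifolds.

Such examples cannot be found by looking at fillable manifolds with the
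known obstructions from intersection forms: a boundary connected sum of
fillings is a filling, so these obstructions pass from a summand to the sum.
Our second summand is instead a graph manifold whose tightness comes from
its Reeb dynamics. The idea we take from \cite{dige07} is that the summands
of a tight contact manifold can be read off from any smoothly embedded
sphere, by cutting and capping, and that the resulting prime pieces do not
depend on any choices. This allows us to find the sphere by a computation
with braids that involves no contact geometry. We never need to know how
that sphere meets the open book.

\section{Results on connected sums and open books}
Here we list the published results on which the proof rests. For background
on open books and contact structures we refer to~\cite{etny06}.

\begin{thm}[{\cite{coli97}, \cite[Section~3]{dige07}}]
\label{thm:sum}
{\rm (a)} A connected sum of tight contact $3$-manifolds is tight.

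{\rm (b)} Cut a tight contact $3$-manifold $(M,\xi)$ open along a separating
$2$-sphere $S$, and cap off the two boundary spheres with tight $3$-balls.
The resulting two contact manifolds are tight, and up to contactomorphism
they depend only on the isotopy class of~$S$. Their connected sum, formed at
the caps, is $(M,\xi)$.

{\rm (c)} A tight contact $3$-manifold other than $S^3$ is a connected sum of
prime tight contact $3$-manifolds, and these are determined up to order and
contactomorphism.\qed
\end{thm}

Behind this lies Ya.~Eliashberg's theorem~\cite{elia92} that a tight contact
structure on the $3$-ball is determined, up to isotopy rel boundary, by the
characteristic foliation of the boundary, and that $\xi_{st}$ is the only
tight contact structure on~$S^3$. We shall use cutting and capping in the
following form.

\begin{lem}
\label{lem:local}
Let $L$ be a Legendrian link in a tight contact manifold $(G,\zeta)$, and
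suppose that $L$ lies in the interior of a smoothly embedded $3$-ball~$B$.
Let $W$ be the $4$-manifold obtained from $D^4$ by attaching $2$-handles
along $L\subset B\subset S^3$, with framings one less than the contact
framings. Then $W$ has a Stein structure, with contact boundary
$(\partial W,\eta)$, such that Legendrian surgery on $L$ yields
$(\partial W,\eta)\#(G,\zeta)$. This connected sum is tight.
\end{lem}

\begin{proof}
Apply Theorem~\ref{thm:sum}(b) to $\partial B$. Capping off $B$ gives a tight
$3$-sphere, hence $(S^3,\xi_{st})$. It contains a Legendrian copy $L'$ of $L$
with the same contact framings. Capping off the exterior of $B$ gives back
$(G,\zeta)$, by Eliashberg's theorem. Thus
$(G,\zeta)=(S^3,\xi_{st})\#(G,\zeta)$, where the sum is formed away from $L'$
and $L'$ corresponds to~$L$. Legendrian surgery only affects a small
neighbourhood of the link. So surgery on $L$ gives the connected sum of
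$(G,\zeta)$ with the result of surgery on~$L'$. The latter is the boundary of
a Stein structure on $W$ \cite{elia90,gomp98}, and in particular it is tight.
Now use Theorem~\ref{thm:sum}(a).
\end{proof}

Let $P$ be a compact oriented surface and $\varphi$ a diffeomorphism of $P$
equal to the identity near~$\partial P$. We write $M(P,\varphi)$ for the
quotient of $P\times[0,1]$ by $(y,1)\sim(\varphi(y),0)$ for $y\in P$ and
$(y,t)\sim(y,t')$ for $y\in\partial P$. The right-handed Dehn twist along a
curve $c$ is denoted by~$T_c$.

\begin{lem}[{cf.\ \cite[Theorem~5.7]{etny06}}]
\label{lem:page}
Let $L\subset M(P,\varphi)$ be a link whose components are homologically
non-trivial simple closed curves on distinct pages. After an isotopy, $L$ is
Legendrian for the supported contact structure, and its contact framing is
the page framing. The result of Legendrian surgery on $L$ is supported by an
open book with the same page~$P$.\qed
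\end{lem}

Two standard operations on such a link will be needed. Both keep the pages
planar, and neither changes the supported contact manifold.

\vspace{1mm}

(O1) Add a copy of a component on a nearby page. This is the push-off
determined by the page framing.

\vspace{1mm}

(O2) Join a component $x$ to $\partial P$ by an arc in its page. At the end of
this arc form the boundary connected sum with a positive Hopf band, and
replace $x$ by its band sum, along the arc, with the core of the Hopf band.
That core is an unknot in a small ball and has page framing~$-1$. Hence the
smooth isotopy class of $L$ stays the same, while the page framing of $x$
drops by one.

\vspace{2mm}

Finally, we need a criterion for non-planarity and one for tightness.

\begin{thm}[{\cite[Theorem~4.1]{etny04}}]
\label{thm:Etnyre}
If $W$ is a symplectic filling of a planar contact manifold, then
$b_2^+(W)=0$. If, in addition, $\partial W$ is an integral homology sphere,
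then the intersection form of $W$ is diagonalisable over~$\Z$.\qed
\end{thm}

\begin{thm}[{\cite[Theorem~1]{hofe93}}]
\label{thm:Hofer}
Every contact form for an overtwisted contact structure on a closed
$3$-manifold has a contractible periodic Reeb orbit.\qed
\end{thm}

\section{The non-planar summand theorem}
By a {\bf star} with $m$ legs we mean a tree made up of a central vertex and
$m$ chains issuing from it, every vertex having an integer weight at
most~$-2$. Its {\bf plumbing} is the corresponding plumbing of disc bundles
over~$S^2$.

\begin{thm}
\label{thm:main}
For all $m\geq 1$ and $k\geq 2$ there is an irreducible, tight and planar
contact $3$-manifold $(G_{m,k},\zeta_{m,k})$ with the following property. The
plumbing $W$ of any star with at most $m$ legs has a Stein structure, with
contact boundary $(\partial W,\eta)$, such that
\[ (\partial W,\eta)\#(G_{m,k},\zeta_{m,k})\]
is tight and planar.
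\end{thm}

\begin{cor}
\label{cor:main}
{\rm (a)} The tight Poincar\'e homology sphere is a prime summand of a tight
planar contact manifold. So the inequality \eqref{eqn:max} can be strict for
tight summands, and a tight planar manifold need not be a connected sum of
planar prime manifolds.

{\rm (b)} Some tight planar contact manifold has a prime summand that admits a
Stein filling with $b_2^+>0$.

{\rm (c)} Call a tight planar manifold other than $S^3$ {\em indecomposable}
if it is not the connected sum of two such manifolds. There is a tight planar
manifold with two decompositions into indecomposable ones whose summands do
not agree, even up to order and diffeomorphism.
\end{cor}

We prepare the proof with two lemmas. The first one supplies the
manifolds~$G_{m,k}$. Its proof combines the Thurston--Winkelnkemper
construction~\cite{thwi75} with contact cuts~\cite{lerm01}. Contact forms
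without contractible Reeb orbits on toroidal manifolds were constructed in
great generality by Colin and K.~Honda~\cite{coho05}; what matters here is
that the form is adapted to a prescribed planar open book. For open books of
this kind with four binding components see \cite{leki11} and~\cite{itka15}.

\begin{lem}
\label{lem:tight}
Let $P$ be a planar surface with boundary components
$\gamma_1,\ldots,\gamma_n$, let $c$ be a simple closed curve in its interior,
and set
\[ \varphi=T_c^{-1}\,T_{\gamma_1}^{k_1}\cdots T_{\gamma_n}^{k_n},
\quad\mbox{with all }k_i\geq 1.\]
Suppose that on each side of $c$ there are at least two $\gamma_i$ with
$k_i\geq 2$. Then $M(P,\varphi)$ is irreducible, and the supported contact
structure is tight.
\end{lem}

\begin{proof}
Choose coordinates $(s,\theta)\in[-1,1]\times\R/\Z$ on a collar of $c$, with
$ds\wedge d\theta>0$. Let $P_\pm$ be the component of $P\setminus\{|s|<1\}$
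that contains $\{s=\pm1\}$. Near $\gamma_i$ use coordinates
$(\rho,\theta_i)$, where $\rho\geq 0$ vanishes on $\gamma_i$ and
$\theta_i\in\R/\Z$ gives the boundary orientation. For small $\varepsilon>0$
there is a $1$-form $\lambda$ on $P_\pm$ with $d\lambda>0$ and
\[ \lambda=\varepsilon s\,d\theta\ \mbox{ near }\{s=\pm1\},\qquad
\lambda=(1/k_i-\rho)\,d\theta_i\ \mbox{ near }\gamma_i.\]
Indeed, the only condition for extending these germs is that their integral
over $\partial P_\pm$ be positive. That integral is
$\sum 1/k_i-\varepsilon$, with the sum taken over the $\gamma_i\subset P_\pm$.

On $P_\pm\times\R/\Z$ take the contact form $\alpha=dt+\lambda$, whose Reeb
vector field is~$\partial_t$. On each torus $\gamma_i\times\R/\Z$ collapse the
circles tangent to $\partial_t-k_i\partial_{\theta_i}$, and call the resulting
manifold~$Y_\pm$. With $\psi=\theta_i+k_it$ and $\rho=r^2$ we have
\[ \alpha=(1/k_i-r^2)\,d\psi+k_ir^2\,dt,\]
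where $(r,2\pi t)$ are polar coordinates transverse to the collapsed torus.
So $\alpha$ descends to a smooth contact form on $Y_\pm$, positive on the
circle $\{r=0\}$. The level sets of $t$ are the pages of an open book with
this circle as a binding component. The meridional vector field near the
binding is $\partial_t-k_i\partial_{\theta_i}$ in the old coordinates, and
interpolating between it and $\partial_t$ shows that the monodromy near
$\gamma_i$ is~$T_{\gamma_i}^{k_i}$. The Reeb orbits are the fibres of a
Seifert fibration of $Y_\pm$ over the disc, with one fibre of multiplicity
$k_i$ for each $\gamma_i\subset P_\pm$.

Next, let $\chi\colon[-1,1]\to[0,1]$ be a smooth function equal to $1$ near
$-1$ and to $0$ near~$1$, and let $\mu=\pm1$. On $[-1,1]\times(\R/\Z)^2$ put
\[ \alpha=\varepsilon s\,d\theta+\bigl(1+\mu\varepsilon s\chi(s)\bigr)\,dt.\]
Then
\[ \alpha\wedge d\alpha=\varepsilon\bigl(1-\mu\varepsilon s^2\chi'(s)\bigr)\,
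ds\wedge d\theta\wedge dt,\]
which is positive for small $\varepsilon$, and $d\alpha$ restricts to
$\varepsilon\,ds\wedge d\theta$ on the level sets of~$t$. Near $s=1$ we have
$\alpha=dt+\varepsilon s\,d\theta$, and near $s=-1$ we have
$\alpha=dt+\varepsilon s\,d(\theta+\mu t)$. We may therefore glue this piece
to $Y_+$ by the identity and to $Y_-$ by
$(\theta,t)\mapsto(\theta+\mu t,t)$. The gluing adds one Dehn twist along $c$
to the monodromy, and we choose $\mu$ so as to make it left-handed. The result
is $M(P,\varphi)$ with a contact form adapted to the open book. On the middle
piece the Reeb flow is tangent to the tori $\{s=\mathrm{const}\}$ and linear
on each of them.

Each $Y_\pm$ has at least two exceptional fibres. So it is irreducible, its
boundary is incompressible, and its fibres have infinite order
in~$\pi_1(Y_\pm)$. It follows that $M(P,\varphi)$ is irreducible, and that the
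fundamental groups of $Y_\pm$ and of the middle tori inject into that of
$M(P,\varphi)$. Hence no periodic Reeb orbit is contractible, and
Theorem~\ref{thm:Hofer} gives tightness.
\end{proof}

The second lemma finds, on the pages of a planar open book, a large supply of
links that lie in a ball. The curves involved are stabilisations of the core
of a negative Hopf band, as in the surgery diagrams of P.~Lisca and
A.~Stipsicz~\cite{list07}.

Let $A=\R/\Z\times[-1,1]$ be an annulus with coordinates $(\theta,s)$ and core
$c=\{s=0\}$, and let $T_c$ be supported in $\{|s|<1/4\}$. Choose points
\[ a_1,\ldots,a_p\in(0,1/2)\times\{1/2\},\qquad
d_1,\ldots,d_q\in(1/2,1)\times\{-1/2\}.\]
We number the $a_i$ by increasing or by decreasing $\theta$, and likewise the
$d_l$; these two choices will be made in the proof below. Remove a small open
disc around each of the points to obtain a planar surface~$P_0$. We use the
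same letters for the new boundary components, and set
\[ \varphi_0=T_c^{-1}\,T_{a_1}\cdots T_{a_p}\,T_{d_1}\cdots T_{d_q}.\]
This open book is a positive stabilisation of the negative Hopf open book
$(A,T_c^{-1})$, so $M(P_0,\varphi_0)=S^3$. Write $B_\pm$ for the binding
component $\{s=\pm1\}$.

Now take two partitions $I_1<\ldots<I_p$ and $J_1<\ldots<J_q$ of
$Z=\{1,\ldots,N\}$ into intervals. For $j\in I_i\cap J_l$ let
$x_j\subset P_0$ be the graph of a function $s=f_j(\theta)$ that vanishes
except for two short detours, one passing above the hole $a_i$ and one passing
below the hole~$d_l$. Place $x_j$ on the page $t=t_j$, where
$0<t_1<\ldots<t_N<1$, and let $X$ be the resulting link. For an interval
$I\subset Z$ we write $\tau(I)$ for the framed braid that puts a right-handed
full twist into the strands numbered by~$I$. In particular, $\tau(I)$ raises
the framing of each of these strands by one.

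\begin{lem}
\label{lem:ball}
For a suitable numbering of the holes, $X$ lies in a $3$-ball in
$M(P_0,\varphi_0)$ that is disjoint from $B_+\cup B_-$. In this ball, $X$ with
its page framing is the closure of the framed braid
\[ \beta_X=\tau(Z)\prod_{i=1}^p\tau(I_i)^{-1}\prod_{l=1}^q\tau(J_l)^{-1}.\]
\end{lem}

\begin{proof}
(i) We first write $X\cup B_+\cup B_-$ as a closed braid. From
$M(A,T_c^{-1})=S^3$ remove the open tubular neighbourhood of $c\times\{0\}$
given by $|s|<1/3$ and $t$ close to $0$ modulo~$1$. What remains is an
unknotted solid torus $\R/\Z\times\Delta$, with first coordinate~$\theta$. The
disc $\Delta$ has coordinates $(s,t)$, degenerating at two points $b_\pm$ that
correspond to~$B_\pm$. The circles $\R/\Z\times\{\ast\}$ link each other $+1$
times, since this is the page framing of the core of a negative Hopf band.
We draw $\Delta$ as a planar disc, with the points $z_j=(0,t_j)$ on the
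vertical diameter, $b_+$ on the right and $b_-$ on the left, and with the arcs
from $z_j$ to $b_\pm$ along which $t$ is constant as straight segments.

We regard $z_1,\ldots,z_N$ as framed strands and $b_\pm$ as unframed ones. For
a disc $E\subset\Delta$ whose boundary avoids these points, let $\tau(E)$ be
the right-handed full twist of~$E$. Twists of disjoint or nested discs
commute. We identify an interval $I$ with a thin disc around the segment
spanned by the $z_j$, $j\in I$. By $\tau(b_\pm,I)$ we mean the twist of a thin
neighbourhood of the triangle with that segment as base and apex~$b_\pm$.

The point $a_i\in A$ sweeps out an unknot $\ell\subset M(A,T_c^{-1})$ as $t$
varies. It bounds the disc $\{s\geq1/2\}$ in the copy of $\Delta$ at the angle
of~$a_i$. Making the hole $a_i$ and adding $T_{a_i}$ to the monodromy amounts
to $(+1)$-surgery on~$\ell$. Blowing down $\ell$ thus puts a left-handed full
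twist into the strands that cross this disc, namely $B_+$ and the $x_j$ with
$j\in I_i$. When we straighten the detours of these $x_j$, the disc is dragged
to a neighbourhood of the segments from $b_+$ to the $z_j$, $j\in I_i$. Since
$I_i$ is an interval, the twist becomes $\tau(b_+,I_i)^{-1}$. The same applies
to the holes~$d_l$. Hence $X\cup B_+\cup B_-\subset M(P_0,\varphi_0)$, with the
page framing on $X$, is the closure of
\[ \beta=\tau(\Delta)\prod_i\tau(b_+,I_i)^{-1}\prod_l\tau(b_-,J_l)^{-1},\]
where the factors of each product appear in the order in which $\theta$
passes the holes.

\vspace{2mm}

(ii) We now simplify $\beta$ with the lantern relation. Suppose that three
disjoint discs $E_0,E_1,E_2\subset\Delta$ are joined in pairs by three
disjoint bands, and that the bands and the region they enclose contain none of
the strands. Write $E_{01},E_{02},E_{12}$ for the discs formed by two of the
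$E_i$ and their band, and $E_{012}$ for the disc filled out by the whole
configuration. The relation says that the product of
$\tau(E_{01}),\tau(E_{02}),\tau(E_{12})$ equals
\[ \tau(E_0)\,\tau(E_1)\,\tau(E_2)\,\tau(E_{012}),\]
provided the three factors are taken in the correct cyclic order. That order
depends only on the orientation of the configuration, and it is reversed when
the orientation is reversed.

Let $I<I'$ be adjacent intervals, and let $b$ be one of~$b_\pm$. Apply the
relation to $I$, $I'$ and a small disc around $b$, whose twist is trivial. It
shows that the product of $\tau(b,I)$ and $\tau(b,I')$, in an order that
depends only on $b$, equals
\[ \tau(b,I\cup I')\,\tau(I\cup I')^{-1}\,\tau(I)\,\tau(I').\]
The last three factors are supported in $I\cup I'$. They commute with the
first one, and with $\tau(b,I'')$ for every interval $I''>I'$. By induction on
$p$, the product of the $\tau(b_+,I_i)$, taken in either increasing or
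decreasing order, is therefore\footnote{This is the daisy relation,
cf.~\cite{emv11}.}
\[ \tau(b_+,Z)\,\tau(Z)^{-1}\prod_i\tau(I_i).\]
We number the holes $a_i$ so that the first product in $\beta$ is the inverse
of this element. The holes $d_l$ are numbered in the analogous way. Since
$\tau(b_\pm,Z)$ commutes with all braids supported in $Z$, we obtain
\[ \beta=\tau(\Delta)\,\bigl(\tau(b_-,Z)\,\tau(b_+,Z)\bigr)^{-1}\,
\tau(Z)\,\beta_X.\]

Finally, join $b_+$ to $b_-$ by a thin disc $E$ disjoint from~$Z$. This disc
can pass above or below $Z$, and the two choices give lantern configurations
for $b_-,Z,b_+$ of opposite orientations. For one of them the relation reads
\[ \tau(b_-,Z)\,\tau(b_+,Z)\,\tau(E)=\tau(Z)\,\tau(\Delta).\]
As $\tau(\Delta)$ is central, substitution gives
\[ \beta=\tau(E)\,\beta_X.\]
The two factors are supported in the disjoint discs $E$ and~$Z$. So the
closure of $\beta$ is the split union of the closure of $\tau(E)$, which is
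$B_+\cup B_-$, and the closure of $\beta_X$, which is~$X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) In Lemma~\ref{lem:ball} take $N=m+1$ and
\[ I_i=\{i\}\ \ (i=1,\ldots,m+1),\qquad J_1=\{1,\ldots,m\},\qquad
J_2=\{m+1\}.\]
In the braid $\tau(Z)\tau(J_1)^{-1}\tau(J_2)^{-1}$ the last strand goes once
around the other $m$ strands, which remain straight, and all framings are
zero. The factors $\tau(I_i)^{-1}$ only change the framings. Thus $X$ consists
of an unknot $x_{m+1}$ and $m$ meridians $x_1,\ldots,x_m$ of it, each
component having page framing~$-1$.

Glue a pair of pants to $P_0$ along each of the two circles $\{s=\pm1\}$, and
call the resulting planar surface~$P$. Extend $\varphi_0$ by the identity, and
let $\varphi$ be its product with the $k$-th power of the right-handed Dehn
twist along each of the four new boundary components. Define
$(G_{m,k},\zeta_{m,k})$ to be $M(P,\varphi)$ with the supported contact
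structure. It is planar by definition. Two of the new boundary components lie
on each side of $c$, so it is irreducible and tight by Lemma~\ref{lem:tight}.

The manifold $G_{m,k}$ is obtained from $M(P_0,\varphi_0)$ by replacing thin
tubular neighbourhoods of $B_+$ and $B_-$ with other pieces, and the pages are
unchanged outside these neighbourhoods. The ball of Lemma~\ref{lem:ball} is
not affected. So $X$ is a link on the pages of $(P,\varphi)$ that lies in a
ball in $G_{m,k}$, where it has the framed link type just described. Its
components are homologically non-trivial in $P$, since each of them has
boundary components of $P$ on both sides.

\vspace{2mm}

(ii) Now let a star with at most $m$ legs be given, and discard superfluous
meridians so that there is one for each leg. We convert $X$ into a rolled-up
diagram of the plumbing, in the sense of S.~Sch\"onenberger~\cite{scho07}. If
the central weight is $-w$, apply (O2) to $x_{m+1}$ exactly $w-2$ times. For a
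leg with weights $-w_1,\ldots,-w_r$, read from the centre outwards, let $K_1$
be the corresponding meridian after $w_1-2$ applications of~(O2). Inductively,
let $K_{i+1}$ be obtained from $K_i$ by taking a copy as in (O1) and applying
(O2) to that copy $w_{i+1}-2$ times. The result is a link $L$ on distinct pages
of a planar open book supporting $\zeta_{m,k}$, and $L$ still lies in a ball.

Give each component of $L$ its page framing minus one. The central unknot then
has framing $-w$, and $K_1$ has framing~$-w_1$. If $K_i$ has page framing
$e_i$, then $K_{i+1}$ links $K_i$ exactly $e_i$ times, and
$e_{i+1}=e_i-w_{i+1}+2$. Sliding $K_{i+1}$ over $K_i$ therefore turns it into a
meridian of $K_i$ with framing
\[ (e_{i+1}-1)+(e_i-1)-2e_i=-w_{i+1}.\]
Performing these slides for $i=r-1,\ldots,1$ in every leg produces the usual
diagram of the plumbing~$W$.

By Lemma~\ref{lem:page} we can make $L$ Legendrian, with contact framing equal
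to the page framing, and Legendrian surgery on $L$ gives a planar contact
manifold. By Lemma~\ref{lem:local} this manifold is tight, and it equals
$(\partial W,\eta)\#(G_{m,k},\zeta_{m,k})$ for a Stein structure on~$W$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(a) Let $W$ be the $E_8$-plumbing. Its star has legs of lengths $1,2,4$, with
all weights equal to~$-2$. The boundary $Y=\partial W$ is the Poincar\'e
sphere. It is irreducible, and it has only one tight contact structure $\eta$
up to isotopy~\cite{ghig08}. The $E_8$-form is even and definite, hence not
diagonalisable, so $(Y,\eta)$ is not planar by Theorem~\ref{thm:Etnyre}. On the
other hand, $(Y,\eta)\#(G_{3,k},\zeta_{3,k})$ is tight and
planar.\footnote{No use of (O2) is needed here, so the page is the surface $P$
itself, a sphere with ten holes.} By Theorem~\ref{thm:sum}(c), every prime
decomposition of this manifold has $(Y,\eta)$ as a summand.

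\vspace{1mm}

(b) Take the star with five legs of length one and all weights equal to~$-2$.
The boundary of its plumbing is Seifert fibred over $S^2$ with five
exceptional fibres, and hence irreducible. Let $v_0$ be the homology class of
the central sphere and $v_1,\ldots,v_5$ those of the other spheres. Then
\[ (2v_0+v_1+\cdots+v_5)^2=-8+20-10=2>0.\]

\vspace{1mm}

(c) Set $G=G_{3,2}$ and $G'=G_{3,3}$, and suppress the contact structures from
the notation. These two manifolds are not diffeomorphic. In $G$, each of the
pieces $Y_\pm$ from the proof of Lemma~\ref{lem:tight} has just two
exceptional fibres, both of multiplicity~$2$. The group of the boundary torus
then has index two in $\pi_1(Y_\pm)$. So it is normal in $\pi_1(G)$, with
quotient $\Z_2*\Z_2$, and $\pi_1(G)$ is solvable. In $G'$ the subgroup
$\pi_1(Y_+)$ maps onto $\Z_3*\Z_3$, so $\pi_1(G')$ is not solvable.

With $Y$ as in (a), the manifolds $G$, $G'$, $Y\#G$ and $Y\#G'$ are tight and
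planar. The first two are indecomposable because they are prime. So are the
last two: by Theorem~\ref{thm:sum}(c), any splitting of either into two
summands other than $S^3$ has the non-planar summand~$Y$. By \eqref{eqn:max}
the manifold
\[ (Y\#G)\#G'=(Y\#G')\#G\]
is planar, and it is tight by Theorem~\ref{thm:sum}(a). The prime summand is
$G'$ in the first of these decompositions and $G$ in the second, so they are
different.
\end{proof}

\begin{rem}
For $m\geq5$ the manifold $(G_{m,k},\zeta_{m,k})$ is not strongly
symplectically fillable. Otherwise, the boundary connected sum of a filling
with the plumbing from part (b) would contradict Theorem~\ref{thm:Etnyre}. We
do not know whether every tight contact $3$-manifold is a connected summand of
a tight planar one.
\end{rem}

\begin{thebibliography}{99}

\bibitem{coli97}
V.~Colin,
Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de
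contact tendues,
{\it C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 324} (1997), 659--663.

\bibitem{coho05}
V.~Colin and K.~Honda,
Constructions contr\^ol\'ees de champs de Reeb et applications,
{\it Geom. Topol.} {\bf 9} (2005), 2193--2226.

\bibitem{dige07}
F.~Ding and H.~Geiges,
A unique decomposition theorem for tight contact $3$-manifolds,
{\it Enseign. Math. (2)} {\bf 53} (2007), 333--345; arXiv:math/0610284.

\bibitem{elia90}
Ya.~Eliashberg,
Topological characterization of Stein manifolds of dimension $>2$,
{\it Internat. J. Math.} {\bf 1} (1990), 29--46.

\bibitem{elia92}
Ya.~Eliashberg,
Contact $3$-manifolds twenty years since J.~Martinet's work,
{\it Ann. Inst. Fourier (Grenoble)} {\bf 42} (1992), 165--192.

\bibitem{emv11}
H.~Endo, T.~E.~Mark and J.~Van Horn-Morris,
Monodromy substitutions and rational blowdowns,
{\it J. Topol.} {\bf 4} (2011), 227--253.

\bibitem{etny04}
J.~B.~Etnyre,
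Planar open book decompositions and contact structures,
{\it Int. Math. Res. Not.} {\bf 2004}, no.~79, 4255--4267.

\bibitem{etny06}
J.~B.~Etnyre,
Lectures on open book decompositions and contact structures,
in: {\it Floer Homology, Gauge Theory, and Low-Dimensional Topology},
Clay Math. Proc. {\bf 5}, Amer. Math. Soc. (2006), 103--141.

\bibitem{etoz08}
J.~B.~Etnyre and B.~Ozbagci,
Invariants of contact structures from open books,
{\it Trans. Amer. Math. Soc.} {\bf 360} (2008), 3133--3151.

\bibitem{ghig08}
P.~Ghiggini,
On tight contact structures with negative maximal twisting number on small
Seifert manifolds,
{\it Algebr. Geom. Topol.} {\bf 8} (2008), 381--396.

\bibitem{ggp20}
P.~Ghiggini, M.~Golla and O.~Plamenevskaya,
Surface singularities and planar contact structures,
{\it Ann. Inst. Fourier (Grenoble)} {\bf 70} (2020), 1791--1823.

\bibitem{giro02}
E.~Giroux,
G\'eom\'etrie de contact: de la dimension trois vers les dimensions
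sup\'erieures,
in: {\it Proceedings of the International Congress of Mathematicians}
(Beijing, 2002), Vol.~II, 405--414.

\bibitem{gomp98}
R.~E.~Gompf,
Handlebody construction of Stein surfaces,
{\it Ann. of Math. (2)} {\bf 148} (1998), 619--693.

\bibitem{hofe93}
H.~Hofer,
Pseudoholomorphic curves in symplectizations with applications to the
Weinstein conjecture in dimension three,
{\it Invent. Math.} {\bf 114} (1993), 515--563.

\bibitem{itka15}
T.~Ito and K.~Kawamuro,
Overtwisted discs in planar open books,
{\it Internat. J. Math.} {\bf 26} (2015), 1550027.

\bibitem{leki11}
Y.~Lekili,
Planar open books with four binding components,
{\it Algebr. Geom. Topol.} {\bf 11} (2011), 909--928.

\bibitem{lerm01}
E.~Lerman,
Contact cuts,
{\it Israel J. Math.} {\bf 124} (2001), 77--92.

\bibitem{list07}
P.~Lisca and A.~I.~Stipsicz,
Ozsv\'ath--Szab\'o invariants and tight contact $3$-manifolds,~III,
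{\it J. Symplectic Geom.} {\bf 5} (2007), 357--384.

\bibitem{orst26}
M.~Orbegozo Rodriguez and E.~Stenhede,
The support genus does not increase under contact connected sum,
arXiv:2607.19892.

\bibitem{oss05}
P.~Ozsv\'ath, A.~I.~Stipsicz and Z.~Szab\'o,
Planar open books and Floer homology,
{\it Int. Math. Res. Not.} {\bf 2005}, no.~54, 3385--3401.

\bibitem{scho07}
S.~Sch\"onenberger,
Determining symplectic fillings from planar open books,
{\it J. Symplectic Geom.} {\bf 5} (2007), 19--41.

\bibitem{thwi75}
W.~P.~Thurston and H.~E.~Winkelnkemper,
On the existence of contact forms,
{\it Proc. Amer. Math. Soc.} {\bf 52} (1975), 345--347.

\end{thebibliography}

\end{document}
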